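\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk}\em}{\end{rmrk}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\proofof}[1]{\medskip\noindent\textsc{Proof of #1.} }

\begin{document}

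\title{\textbf{Normal diffusion and moment asymptotics\\ for random walks in a one-dimensional\\ L\'evy random environment}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generalized L\'evy-Lorentz gas, in which a particle travels at unit speed between marked points of the line, in the order prescribed by a random walk on $\Z$. For stationary ergodic gaps between the points, we show that the quenched CLT holds if and only if the gaps have finite mean and the walk is centered with finite variance. The corresponding invariance principle holds in every fixed environment with a positive, finite asymptotic density. We then find the exact asymptotics of every absolute moment of the position, both quenched and, for i.i.d.\ gaps, annealed. No symmetry, regular variation or additional integrability is assumed. Each moment is asymptotic to a Gaussian term plus a term due to one long jump and, in the annealed case, a term due to one long gap. This settles, for general walks, the two problems on moments left open by Bianchi, Cristadoro, Lenci and Ligab\`o.

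\bigskip\noindent
Mathematics Subject Classification (2020): 60G50, 60F17 (60K37, 82C41).
\end{abstract}

\section{Introduction}

The central limit theorem (CLT) describes where a random walker is typically found. Transport, on the other hand, is usually measured by the moments of the displacement, which are sensitive to rare trajectories. In a disordered medium the two descriptions need not agree. The outcome may also depend on whether the medium is kept fixed (the \emph{quenched} process) or averaged over (the \emph{annealed} process).

These differences are particularly visible for \emph{L\'evy walks}, whose trajectories consist of long-tailed flights run at constant speed \cite{ZDK}. In materials such as L\'evy glasses \cite{BBW}, the long flights are produced by voids in the medium. A basic model for this is the \emph{L\'evy-Lorentz gas} of Barkai, Fleurov and Klafter \cite{BFK}: a particle on the line is transmitted or reflected, with equal probabilities, by points separated by i.i.d.\ long-tailed gaps.

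Bianchi, Cristadoro, Lenci and Ligab\`o \cite{BCLL} generalized the model by letting an integer-valued random walk select the points to be visited. They proved the quenched CLT for the position $X(t)$ when the gaps are i.i.d.\ with finite mean and the jumps of the walk are symmetric, unimodal and square-integrable. They left two problems open. The first is whether the quenched moments of $X(t)$ scale diffusively. The second is the prediction, made in \cite{BCV}, that the annealed second moment grows like $t^{5/2-\alpha}$ if the gaps have tail index $\alpha<3/2$.

The closest subsequent work is that of Zamparo \cite{Z}, who solved both problems for the \emph{simple symmetric} walk. He proved that all quenched moments are asymptotically Gaussian, and he computed the annealed moments for gaps with a regularly varying tail. Functional limit theorems for the discrete-time version of the process are given in \cite{MS,SBBLM}, and gaps with infinite mean are treated in \cite{BLP}; see \cite{L} for a survey. Recently Chen \cite{C} considered more general walks and weakly dependent gaps with an exponential moment, and gave a quenched CLT with convergence of the finite-dimensional distributions. To our knowledge, neither a converse to the CLT nor the asymptotics of the moments of $X(t)$ for non-simple walks was previously available.

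Our results are the following. We show that, for stationary ergodic gaps, the quenched CLT is equivalent to three conditions: integrable gaps, centered jumps, square-integrable jumps. Under these conditions alone we determine the asymptotics of the quenched absolute moments of all orders. If the gaps are i.i.d., we do the same for the annealed moments. In contrast with the simple walk, the quenched moments are not always diffusive: for jumps of tail index $\beta$ there is a transition at order $2\beta-2$. Since no regularity of the tails is needed, the annealed formula is new even for the simple walk.

Several ideas are borrowed. The picture of a particle bouncing inside one long gap comes from \cite{VBB}, and was made rigorous in \cite{Z} for the simple walk and gaps of length of order $t$. Without regular variation one must also handle all lengths between $\sqrt t$ and $t$, which we do by an equidistribution argument. Our law of large numbers for the collision times adapts to an unbounded observable the second-moment argument of Dolgopyat, Lenci and N\'andori \cite{DLN}. The number of collisions is controlled by the good-$\lambda$ method \cite{B}. The converse to the CLT uses the ideas behind Ottaviani's inequality and Tanaka's formula.

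Section \ref{sec-model} defines the model and states the results. They are proved in Section \ref{sec-proofs}, with some technical lemmas postponed to Appendix \ref{app}.

\section{Model and main results}\label{sec-model}

\subsection{Definition of the model}

An \emph{environment} is a strictly increasing real sequence $\om=(\om_k,\,k\in\Z)$ with $\om_0=0$ and $|\om_k|\to\infty$ as $|k|\to\infty$. Its points are called \emph{targets}. The $j^{\rm th}$ \emph{gap} is the interval $(\om_{j-1},\om_j)$, of length $\zeta_j:=\om_j-\om_{j-1}$. We call $\om$ \emph{regular} if
\begin{equation}\label{regular}
 \lim_{|k|\to\infty}\frac{\om_k}{k}=\mu\in(0,\infty).
\end{equation}
When $\om$ is random we denote its law by $P$, and write $\zeta:=\zeta_1$ and $\mu:=E_P(\zeta)$. If $(\zeta_j)$ is stationary and ergodic with $\mu<\infty$, then $P$-a.e.\ environment is regular.

The \emph{underlying random walk} is $S_n:=\xi_1+\dots+\xi_n$, where the $\xi_i$ are i.i.d.\ copies of a $\Z$-valued variable $\xi$ with law $p=(p_k)$, $p_0<1$. It is independent of $\om$, and its law is denoted by $Q$. Except in Theorem \ref{thm-iff}, we assume that
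\begin{equation}\label{S}
 E_Q(\xi)=0,\qquad v:=E_Q(\xi^2)<\infty,
\end{equation}
and we set $M:=E_Q|\xi|$. The walk on the targets and the \emph{collision times} are
\[
 Y_n:=\om_{S_n},\qquad \tau(n):=\sum_{k=1}^n|Y_k-Y_{k-1}|.
\]
Since $\tau(n)\ge|Y_n|$ and $S$ is a.s.\ unbounded, $\tau(n)\to\infty$. The position of the particle is
\[
 X(t):=Y_n+\sgn(\xi_{n+1})(t-\tau(n)),\qquad \tau(n)\le t<\tau(n+1).
\]
Thus $|X(t)|\le t$, and $X(t)$ lies between $Y_{\nu(t)-1}$ and $Y_{\nu(t)}$, where
\[
 \nu(t):=\min\{n:\tau(n)>t\}.
\]
We write $P_\om,E_\om$ for the quenched probability and expectation ($\om$ fixed), and $\PP=P\otimes Q$, $\EE$ for the annealed ones.

\begin{remark}\label{rk-lazy}
Replacing $p$ by $(\delta_0+p)/2$ changes neither the law of $X$ nor the quantities $D,B_q,G_q$ defined below. We therefore assume in all proofs that $p_0>0$.
\end{remark}

\subsection{Main results}

Set
\[
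 D:=\frac{\mu v}{M},\qquad m_q:=\frac{(2D)^{q/2}}{\sqrt\pi}\,\Gamma\Big(\frac{q+1}2\Big),
\]
so that $m_q$ is the $q^{\rm th}$ absolute moment of $\mathcal N(0,D)$. Our starting point requires no randomness in the environment.

\begin{theorem}\label{thm-ip}
Assume \eqref{S} and let $\om$ be regular. Under $P_\om$, as $t\to\infty$, the process $(X(ts)/\sqrt t,\ s\ge0)$ converges in distribution in $C([0,\infty);\R)$ to a Brownian motion with variance $D$ per unit time.
\end{theorem}

For ergodic environments, none of these hypotheses can be weakened.

\begin{theorem}\label{thm-iff}
Let $(\zeta_j)$ be stationary and ergodic, with $\mu\in(0,\infty]$, and let $p$ be any law on $\Z$ with $p_0<1$. The following are equivalent:
\begin{itemize}
\item[(i)] for $P$-a.e.\ $\om$, the family $(X(t)/\sqrt t,\ t\ge1)$ is tight under $P_\om$;
\item[(ii)] $\mu<\infty$ and \eqref{S} holds;
\item[(iii)] for $P$-a.e.\ $\om$, the process $(X(ts)/\sqrt t,\ s\ge0)$ converges in distribution under $P_\om$ to a non-degenerate Brownian motion.
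\end{itemize}
\end{theorem}

To describe the moments we introduce
\begin{align}
 B_q(t)&:=\frac1{\mu M}\int_0^tE_Q\big[(\mu|\xi|\wedge u)^q\big]\,du &&(q>2),\label{Bq}\\
 G_q(t)&:=\sqrt{\frac{2v}{\pi\mu M}}\int_0^tE_P\big[\dist(t-u,2\zeta\Z)^q\big]\,\frac{du}{\sqrt u} &&(q>1),\label{Gq}
\end{align}
and set $B_q:=0$ for $q\le2$ and $G_q:=0$ for $q\le1$. The first quantity accounts for one long jump, begun at time $t-u$. The second accounts for one long gap, reached at time $u$, inside which the particle then bounces. Below, $f\sim g$ means $f/g\to1$ as $t\to\infty$, and $f\asymp g$ means that $f/g$ is eventually bounded away from $0$ and $\infty$.

\begin{theorem}\label{thm-q}
Assume \eqref{S} and let $\om$ be regular. For every $q>0$,
\[
 E_\om|X(t)|^q\sim m_q\,t^{q/2}+B_q(t).
\]
\end{theorem}

\begin{theorem}\label{thm-a}
Assume \eqref{S} and let the $\zeta_j$ be i.i.d.\ with $\mu<\infty$. For every $q>0$,
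\[
 \EE|X(t)|^q\sim m_q\,t^{q/2}+B_q(t)+G_q(t).
\]
\end{theorem}

The sizes of the two corrections are
\begin{equation}\label{sizes}
 B_q(t)\asymp t\,E_Q[(|\xi|\wedge t)^q]\quad(q>2),\qquad
 G_q(t)\asymp\sqrt t\,E_P[(\zeta\wedge t)^q]\quad(q>1).
\end{equation}
The upper bounds are clear. For the lower bounds, restrict \eqref{Bq} to $u\ge t/2$, and in \eqref{Gq} use $u^{-1/2}\ge t^{-1/2}$ and $\int_0^t\dist(u,2L\Z)^qdu\ge t(L\wedge t)^q/(2q+2)$.

\begin{corollary}\label{cor}
Let $q>0$.
\begin{itemize}
\item[(a)] In the setting of Theorem \ref{thm-q}, $E_\om|X(t)|^q/t^{q/2}\to m_q$ if and only if
\begin{equation}\label{crit}
 q\le2\qquad\text{or}\qquad Q(|\xi|>x)=o(x^{-1-q/2}).
\end{equation}
\item[(b)] In the setting of Theorem \ref{thm-a}, $\EE|X(t)|^q/t^{q/2}\to m_q$ if and only if \eqref{crit} holds and, in addition, $q\le1$ or $P(\zeta>x)=o(x^{-(q+1)/2})$.
\end{itemize}
In both cases, if the convergence holds and $q$ is an odd integer, the signed $q^{th}$ moment of $X(t)$ is $o(t^{q/2})$.
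\end{corollary}

Part (a) answers the first question of \cite{BCLL}. Let $\bar q:=\sup\{q:E_Q|\xi|^q<\infty\}$. The quenched moments are asymptotically Gaussian for $q<2\bar q-2$, while for $q>2\bar q-2$ the ratio $E_\om|X(t)|^q/t^{q/2}$ is unbounded. The quenched mean square displacement is always asymptotic to $Dt$.

As for the second question, suppose that $P(\zeta>x)\sim cx^{-\alpha}$ with $\alpha>1$ and $c>0$. A change of variables in \eqref{Gq} gives, for $q>\alpha$,
\[
 G_q(t)\sim c\,\sqrt{\frac{2v}{\mu M}}\;\frac{\Gamma(q-\alpha+1)}{\Gamma(q-\alpha+\frac32)}
 \left(\int_0^\infty\frac{\alpha\,\dist(1,2z\Z)^q}{z^{\alpha+1}}\,dz\right)t^{\,q+\frac12-\alpha}.
\]
For $v=M=1$ this agrees with \cite{Z}. Hence, for every walk satisfying \eqref{S}, $\EE[X(t)^2]$ is asymptotic to an explicit multiple of $t^{5/2-\alpha}$ if $\alpha\le3/2$, and to $Dt$ if $\alpha>3/2$. If also $Q(|\xi|>x)\asymp x^{-\beta}$ with $\beta>2$, the growth exponents of the $q^{\rm th}$ quenched and annealed moments are, respectively,
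\[
 \max\Big\{\frac q2,\ q+1-\beta\Big\}\qquad\text{and}\qquad
 \max\Big\{\frac q2,\ q+1-\beta,\ q+\frac12-\alpha\Big\}.
\]
We do not study the anomalous scalings that arise when $\mu=\infty$ or \eqref{S} fails.

\section{Proofs}\label{sec-proofs}

We use $C$ for constants that may depend on $q$, on $p$, and on the environment (or its law), but not on $t$. We write $Q_x,E_x$ when the walk starts from $x$, and $E[Z;F]$ for $E[Z\one_F]$. Set
\[
 a:=\mu M,\qquad \Delta(r):=\max_{|k|\le r}|\om_k-\mu k|.
\]
For regular $\om$ we have $\Delta(r)=o(r)$, and $|\om_k/k|$ is bounded away from $0$ and $\infty$.

We shall use the following classical facts. Since $0<p_0<1$,
\begin{equation}\label{conc}
 \sup_zQ(S_n=z)\le C(n+1)^{-1/2}.
\end{equation}
If \eqref{S} holds and the support of $p$ generates $\Z$, then
\begin{equation}\label{llt}
 \lim_{n\to\infty}\sup_z\big|\sqrt n\,Q(S_n=z)-\varphi(z/\sqrt n)\big|=0,
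\end{equation}
where $\varphi$ is the density of $\mathcal N(0,v)$ \cite[Chs.~III, VII]{P}. Next, let $(f_n)$ be a martingale with $f_0=0$ and differences $d_k$. Let $\Phi$ be continuous and nondecreasing, with $\Phi(0)=0$ and $\Phi(2x)\le c\,\Phi(x)$. Burkholder's inequality \cite[Thm.~21.1]{B} gives
\begin{equation}\label{burk0}
 E\,\Phi\Big(\sup_n|f_n|\Big)\le C_c\,E\,\Phi\bigg(\Big(\sum_kE[d_k^2\mid\mathcal F_{k-1}]\Big)^{1/2}\bigg)+C_c\sum_kE\,\Phi(|d_k|).
\end{equation}
Take $\Phi(x)=(x\wedge t)^q$. Under \eqref{S}, for stopping times $\rho\le\rho'$ of a filtration that may include $\om$, we get
\begin{equation}\label{burk}
 E\Big[\Big(t\wedge\max_{\rho\le k\le\rho'}|S_k-S_\rho|\Big)^q\Big]
 \le C\,E[(\rho'-\rho)^{q/2}]+C\,E[\rho'-\rho]\,E_Q[(|\xi|\wedge t)^q].
\end{equation}
Finally, for independent $U_i\ge0$ and $r\ge1$, Rosenthal's inequality \cite{R} reads
\begin{equation}\label{ros}
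 E\Big[\Big(\sum_iU_i\Big)^r\Big]\le C_r\Big(\sum_iEU_i\Big)^r+C_r\sum_iE[U_i^r].
\end{equation}

\subsection{Collision times and the invariance principle}

\begin{lemma}\label{lem-clock}
Assume \eqref{S}, let $\om$ be regular, and let $d\Z$ be the group generated by the support of $p$. For all $A,\eps>0$,
\[
 \lim_{n\to\infty}\ \sup_{x\in d\Z,\ |x|\le A\sqrt n}Q_x\big(|\tau(n)-an|>\eps n\big)=0.
\]
\end{lemma}

\proof Passing to $S/d$ and $(\om_{dk})$ leaves $\tau$ and $a$ unchanged, so we assume $d=1$. Fix $K>A$ and set
\[
 \ell(x,k):=\begin{cases}|\om_{x+k}-\om_x|\,\one_{\{|k|\le\sqrt n\}},&|x|\le K\sqrt n,\\ a,&|x|>K\sqrt n,\end{cases}
 \qquad \eta_i:=\ell(S_i,\xi_{i+1})-a.
\]
By Kolmogorov's inequality, $\tau(n)-an=\sum_{i<n}\eta_i$ outside an event of probability at most $v/(K-A)^2+nQ(|\xi|>\sqrt n)$. The last term tends to $0$ and $K$ is arbitrary. So it is enough to prove that $\sup_xE_x[(\sum_{i<n}\eta_i)^2]=o(n^2)$.

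Let $f(x):=\sum_kp_k\ell(x,k)-a$, which vanishes for $|x|>K\sqrt n$. For $-K\sqrt n\le x_1\le x_2\le K\sqrt n$ and $0<k\le\sqrt n$ we have, uniformly,
\[
 \sum_{x=x_1}^{x_2}(\om_{x+k}-\om_x)=\sum_{i=1}^k(\om_{x_2+i}-\om_{x_1+i-1})=k\big(\mu(x_2-x_1+1)+o(\sqrt n)\big),
\]
and likewise for $k<0$. Thus the sums of $f$ over intervals are uniformly $o(\sqrt n)$. Since $f\ge-a$, also $\sum_x|f(x)|\le C\sqrt n$, where $C$ may depend on $K$.

Fix $\delta>0$. For $\delta n\le i\le n$, \eqref{llt} gives, uniformly in $x$ and $i$,
\[
 E_xf(S_i)=\frac1{\sqrt i}\sum_zf(z)\,\varphi\Big(\frac{z-x}{\sqrt i}\Big)+o(1)=o(1).
\]
The last step is a summation by parts, $\varphi$ being of bounded variation. By \eqref{conc}, $\sum_{i<\delta n}|E_xf(S_i)|\le C\sqrt\delta\,n+o(n)$. Therefore
\[
 e_n:=\sup_{x\in\Z,\ m\le n}\Big|E_x\sum_{i<m}\eta_i\Big|=o(n).
\]
Now $|\eta_i|\le C\sqrt n$ and $|\eta_i|\le\eta_i+2a$. Expanding the square and applying the Markov property at time $i+1$, we obtain
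\[
 E_x\Big[\Big(\sum_{i<n}\eta_i\Big)^2\Big]\le(C\sqrt n+2e_n)\sum_{i<n}E_x|\eta_i|\le(C\sqrt n+2e_n)(2an+e_n)=o(n^2).
\]
\qed

Since $\tau$ is nondecreasing, the case $x=0$ yields
\begin{equation}\label{clock}
 \frac1n\max_{k\le n}|\tau(k)-ak|\longrightarrow0\qquad\text{in $P_\om$-probability.}
\end{equation}

\proofof{Theorem \ref{thm-ip}} Fix $s_0>0$. By \eqref{clock}, $\sup_{s\le s_0}|\nu(ts)/t-s/a|\to0$ in probability. By regularity, $\max_{k\le n}|Y_k-\mu S_k|=o(\sqrt n)$ in probability. As $X(ts)$ lies between $Y_{\nu(ts)-1}$ and $Y_{\nu(ts)}$, the tightness in Donsker's theorem gives
\[
 \sup_{s\le s_0}\big|X(ts)-\mu S_{\lfloor ts/a\rfloor}\big|=o(\sqrt t)\qquad\text{in probability.}
\]
Donsker's theorem now gives the assertion, with variance $\mu^2v/a=D$. \qed

\subsection{Necessity of the hypotheses}

Let $\rho_N:=\min\{k:|S_k|>N\}$. Let $\gamma_N$ be the supremum, over $j\in\Z$, of the expected number of steps $k\le\rho_N$ for which $j-\frac12$ lies between $S_{k-1}$ and $S_k$. These are the steps that cross the $j^{\rm th}$ gap. The next lemma is proved in Appendix \ref{app-cross}.

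\begin{lemma}\label{lem-cross}
For any $p$ with $0<p_0<1$, $\gamma_N\le6N+3$. If \eqref{S} fails, $\gamma_N=o(N)$.
\end{lemma}

\proofof{Theorem \ref{thm-iff}} The implication (ii)$\Rightarrow$(iii) follows from Theorem \ref{thm-ip}, and (iii)$\Rightarrow$(i) is clear. Assume (i). Since $|X(u)|\le u$, the function
\[
 f_K(\om):=\sup_{u>0}P_\om\big(|X(u)|>K\sqrt u\big)
\]
tends to $0$ a.s.\ as $K\to\infty$. Fix $K$ with $E_P(f_K)\le1/10$. Take any $c>2/\mu$, and set $r:=K\sqrt t$, $N:=\lceil cr\rceil$, $\rho:=\rho_N$. By the ergodic theorem, $\PP(|Y_\rho|\le2r)\to0$ as $t\to\infty$.

The variable $S_\rho$ is independent of $\om$, so the shifted environment $(\om_{S_\rho+k}-\om_{S_\rho})_k$ has law $P$. The strong Markov property gives
\[
 \PP\big(\tau(\rho)\le t,\ |X(t)-Y_\rho|>r\big)\le E_P(f_K)\le\tfrac1{10}.
\]
Since also $\PP(|X(t)|>r)\le1/10$, we get $\PP(\tau(\rho)\le t)\le2/10+o(1)$.

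In every environment, the expected time spent in $[-r,r]$ before $\tau(\rho)$ is at most $2r\gamma_N$. Hence
\[
 \frac9{10}\,t\le\EE\int_0^t\one_{\{|X(s)|\le r\}}\,ds\le\Big(\frac2{10}+o(1)\Big)t+2r\gamma_N.
\]
Thus $\gamma_N\ge r/(4K^2)$ for large $t$. By Lemma \ref{lem-cross}, \eqref{S} must hold, and $c\ge1/(24K^2)$. Since $c>2/\mu$ was arbitrary, $\mu<\infty$. \qed

\subsection{Long jumps and the quenched moments}\label{subs-jumps}

We treat the settings of Theorems \ref{thm-q} and \ref{thm-a} together, writing $\bP,\bE$ for $P_\om,E_\om$ in the first and for $\PP,\EE$ in the second. By dominated convergence, \eqref{clock} and the CLT for $X(t)$ hold under $\bP$ in both cases. We take $t\ge1$ and put
\[
 \nu:=\nu(t),\qquad R:=\max_{k\le\nu}|S_k|.
\]
A regular environment may contain long stretches of very short gaps, where collisions are frequent. The next lemma controls their effect.

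\begin{lemma}\label{lem-nu}
There is $\Lambda\ge4/a$ such that, with $n_0:=\lceil\Lambda t\rceil$, for every $r\ge1$,
\begin{equation}\label{nu}
 \bE[(\nu-n_0)_+^r]=o\big(t^r+t\,E_Q[(|\xi|\wedge t)^{2r}]\big).
\end{equation}
In the annealed setting the left-hand side is $O(t^{-s})$ for every $s>0$.
\end{lemma}

\proof In the annealed setting, take $\Lambda\ge1/c$ with $c$ as in Lemma \ref{lem-slow}. Then $\PP(\nu>k)\le\PP(\tau(k)\le ck)$ for $k\ge n_0$, and this decays faster than any power of $k$.

In the quenched setting, take $\Lambda=4/a+2$ and $m_0:=\lceil2t/a\rceil$, so that $n_0\ge2m_0$. Let $R':=\max_{k<\nu}|S_k|$. Since $|Y_k|\le t$ for $k<\nu$, we have $R'\le C(R\wedge t)$. If $m\ge m_0$ and $\nu>2m$, then $|S_m|\le R'$ and $\tau(2m)-\tau(m)\le am/2$. Fix $A,\eps>0$. The Markov property at time $m$ and Lemma \ref{lem-clock} give, for all sufficiently large $m\ge m_0$,
\begin{equation}\label{goodlambda}
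 \bP(\nu>2m)\le\eps\,\bP(\nu>m)+\bP(R'>A\sqrt m).
\end{equation}
The lower threshold on $m$ coming from Lemma \ref{lem-clock} does not depend on $t$.

For fixed $t$ the last term vanishes when $m$ is large. As $\eps$ is arbitrary, all moments of $\nu$ are finite. For large $t$, \eqref{goodlambda} holds for all $m\ge m_0$, and so
\[
 \bE[(\nu-n_0)_+^r]\le C\sum_{m\ge m_0}m^{r-1}\bP(\nu>2m)
 \le C\big(\eps\,\bE[\nu^r]+A^{-2r}\bE[(R\wedge t)^{2r}]\big),
\]
with $C$ independent of $A$ and $\eps$. By \eqref{burk} it follows that
\[
 \bE[(\nu-n_0)_+^r]=o\big(\bE[\nu^r]+\bE[\nu]\,E_Q[(|\xi|\wedge t)^{2r}]\big).
\]
For $r=1$ this gives $\bE[\nu]\le n_0+o(\bE[\nu])$, whence $\bE[\nu]=O(t)$. For general $r$, insert $\nu^r\le Ct^r+C(\nu-n_0)_+^r$ and absorb the last term in the left-hand side. \qed

It suffices to prove Theorems \ref{thm-q} and \ref{thm-a} for $q\ge1$. Indeed, the case $q=1$ makes $(|X(t)|/\sqrt t)^q$ uniformly integrable for $q<1$, and then the CLT applies. So fix $q\ge1$ and set
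\[
 H_1:=t\,E_Q[(|\xi|\wedge t)^q;\,|\xi|>\sqrt t],\qquad
 H_2:=\sqrt t\,E_P[(\zeta\wedge t)^q;\,\zeta>\sqrt t].
\]
Let $H:=t^{q/2}+H_1$ in the quenched setting and $H:=t^{q/2}+H_1+H_2$ in the annealed one. Since $v,\mu<\infty$, dominated convergence shows that
\begin{equation}\label{cut}
\begin{aligned}
 H_1&=o(t^{q/2})\ \ (q\le2),&\qquad t\,E_Q[|\xi|^q;\,|\xi|\le\sqrt t]&=o(t^{q/2})\ \ (q>2),\\
 H_2&=o(t^{q/2})\ \ (q=1),&\qquad \sqrt t\,E_P[\zeta^q;\,\zeta\le\sqrt t]&=o(t^{q/2})\ \ (q>1).
\end{aligned}
\end{equation}
By \eqref{sizes}, $H$ has the same order as the right-hand side of the relevant theorem. We must therefore compute $\bE|X(t)|^q$ up to an error $o(H)$. Note also that $tE_Q[(|\xi|\wedge t)^q]\le CH$ if $q\ge2$, and that $\sqrt tE_P[(\zeta\wedge t)^q]\le CH$ in the annealed setting.

We now isolate the first long jump. Define
\begin{gather*}
 \sigma:=\min\{i:|\xi_i|>\sqrt t\},\qquad \rho:=\sigma\wedge n_0\wedge\nu,\qquad J:=\{\sigma\le n_0\wedge\nu\},\\
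 V:=\max_{k\le n_0}\Big|\sum_{i\le k}\xi_i\one_{\{|\xi_i|\le\sqrt t\}}\Big|,\qquad
 W:=\max_{\rho\le k\le\nu}|S_k-S_\rho|,\qquad R_0:=\max_{k\le n_0}|S_k|.
\end{gather*}
Then $R\le V+W$ on $J^c$, and $R\le V+W+|\xi_\sigma|$ on $J$. Moreover,
\begin{gather}
 Q(\sigma\le n_0)\to0,\qquad E_Q[V^r]\le C_r\,t^{r/2}\quad\text{for all }r>0,\label{V}\\
 \bE[(R\wedge t)^q]+E_Q[(R_0\wedge t)^q]\le CH,\qquad \bE[(W\wedge t)^q]=o(H).\label{W}
\end{gather}
The first limit holds because $tQ(|\xi|>\sqrt t)\to0$. The bound on $V$ follows from \eqref{burk0} with $\Phi(x)=x^r$, $r\ge2$, after centering the truncated jumps, whose mean is at most $v/\sqrt t$ in absolute value. For $q\ge2$, \eqref{W} follows from \eqref{burk}, from \eqref{nu} with $r=1$ and $r=q/2$, and from
\[
 \nu-\rho\le(\nu-n_0)_++n_0\one_{\{\sigma\le n_0\}}.
\]
For $q<2$ it follows from the case $q=2$ by Jensen's inequality.

\begin{proposition}\label{prop-jump}
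In both settings, $\bE[|X(t)|^q;J]=B_q(t)+o(H)$.
\end{proposition}

\proof On $J$ put $u:=t-\tau(\sigma-1)\in[0,t]$ and $Z:=\mu|\xi_\sigma|\wedge u$. Let $C_1:=4+4/\mu$. We claim that on $J$
\begin{equation}\label{err}
 \big||X(t)|-Z\big|\le C\big((V+W)\wedge t\big)+C\big(\Delta(R\wedge C_1t)\wedge t\big).
\end{equation}
The left-hand side is always at most $t$. Let $L:=|Y_\sigma-Y_{\sigma-1}|$. If $\nu=\sigma$, then $L>u$ and $X(t)=Y_{\sigma-1}\pm u$. If $\nu>\sigma$, then $L\le u$ and $|X(t)-Y_\sigma|\le\mu W+2\Delta(R)$. Furthermore,
\[
 |Y_{\sigma-1}|\le\mu V+\Delta(R),\qquad \big|L-\mu|\xi_\sigma|\big|\le2\Delta(R).
\]
Hence $||X(t)|-Z|\le\mu(V+W)+5\Delta(R)$, which proves \eqref{err} when $R\le C_1t$.

If $R>C_1t$, we may assume that $V+W\le t$ and $\Delta(C_1t)\le t$, since otherwise \eqref{err} is trivial. Then $|\xi_\sigma|>(C_1-1)t$ and $|S_\sigma|>(C_1-2)t$. It follows that $|Y_\sigma|\ge\mu(C_1-3)t-t$, while $|Y_{\sigma-1}|\le\mu t+t$. So both $L$ and $\mu|\xi_\sigma|$ exceed $t$. Thus $\nu=\sigma$ and $Z=u$, and the error is at most $|Y_{\sigma-1}|\le\mu V+\Delta(C_1t)$. This proves \eqref{err}.

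We next show that the $q^{\rm th}$ moment of the right-hand side of \eqref{err}, restricted to $J$, is $o(H)$. For the first term this follows from \eqref{V}, \eqref{W} and the Cauchy-Schwarz inequality. For the second term, in the quenched setting, use $\Delta(r)\le\eps r+C_\eps$ and \eqref{W}. In the annealed setting the event $\{\nu>n_0\}$ contributes $o(1)$, by Lemma \ref{lem-nu}. On its complement $R\le R_0$, and $(R_0,\sigma)$ is independent of $\om$. By Lemma \ref{lem-delta}, the contribution is at most
\[
 C\eps\,E_Q[(R_0\wedge t)^q]+C_\eps+C\,E_Q[R_0;\sigma\le n_0]\,E_P[(\zeta\wedge t)^q].
\]
As $E_Q[R_0^2]\le Ct$, we have $E_Q[R_0;\sigma\le n_0]=o(\sqrt t)$. So this bound is at most $C\eps H+o(H)$, with $\eps$ arbitrary.

It remains to compute $\bE[Z^q;J]$. Let $\psi(u):=E_Q[(\mu|\xi|\wedge u)^q;|\xi|>\sqrt t]$ for $u\ge0$, and $\psi(u):=0$ for $u<0$. This function is nondecreasing and $\psi(2t)\le CH/t$. Conditioning on the past of each step gives
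\[
 \bE[Z^q;J]=\bE\sum_{k=0}^{n_0-1}\one_{\{\sigma>k\}}\,\psi(t-\tau(k)).
\]
The sum is always at most $CH$. Fix $\eps\in(0,1)$. With probability tending to one, $\sigma>n_0$ and $\max_{k\le n_0}|\tau(k)-ak|\le\eps t$. On this event, by monotonicity, the sum differs from $a^{-1}\int_0^t\psi$ by at most $C(\eps t+1)\psi(2t)$. Hence
\[
 \bE[Z^q;J]=\frac1a\int_0^t\psi(u)\,du+o(H)=B_q(t)+o(H),
\]
where the last step uses \eqref{cut}. Minkowski's inequality concludes the proof. \qed

\proofof{Theorem \ref{thm-q}} On $J^c$ we have $|X(t)|\le t\wedge CR\le C(V+W\wedge t)$. By \eqref{V} and \eqref{W},
\[
 \bE\big[|X(t)|^q;\,J^c,\ |X(t)|>K\sqrt t\big]\le Ct^{q/2}\,\bP(|X(t)|>K\sqrt t)^{1/2}+o(H).
\]
Since $\bP(J)\to0$, the part where $|X(t)|\le K\sqrt t$ is given by the CLT. Letting $t\to\infty$ and then $K\to\infty$, we obtain $\bE[|X(t)|^q;J^c]=m_qt^{q/2}+o(H)$. Now add Proposition \ref{prop-jump}. \qed

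\subsection{The particle in a long gap}

The motion of the particle has an invariant measure whose spatial density is constant. We need the following consequence, where $|U|$ denotes Lebesgue measure.

\begin{lemma}\label{lem-inv}
In any environment, for every Borel set $U\subset\R$ and every $u\ge0$,
\[
 \sum_{x\in\Z}E_x\int_0^{\tau(1)}\one_{\{X(u+s)\in U\}}\,ds\le M|U|.
\]
\end{lemma}

\proof Let $\lambda$ be the measure on two-sided paths $(S_n,\,n\in\Z)$ for which $S_0$ is distributed according to counting measure and the increments are i.i.d.\ with law $p$. It is shift-invariant. Extend $\tau$ to $\Z$ by $\tau(n+1)-\tau(n)=|Y_{n+1}-Y_n|$. Shifting the $n^{\rm th}$ term by $n$ steps, we rewrite the left-hand side as
\begin{multline*}
 \sum_{n\ge0}\int d\lambda\int_{\tau(n)}^{\tau(n+1)}\one_{\{X(r)\in U\}}\one_{\{0\le r-u<\tau(1)\}}\,dr\\
 =\sum_{n\ge0}\int d\lambda\int_0^{\tau(1)}\one_{\{X(r)\in U\}}\one_{\{\tau(-n)\le r-u<\tau(1-n)\}}\,dr.
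\end{multline*}
The intervals $[\tau(-n),\tau(1-n))$ are disjoint, so this is at most $\int d\lambda\int_0^{\tau(1)}\one_{\{X(r)\in U\}}dr$. The latter equals $M|U|$, because each gap is crossed by exactly $|k|$ jumps of the form $x\to x+k$. \qed

Let $w_L(u):=\dist(u,2L\Z)$ for $u\ge0$, and $w_L(u):=0$ for $u<0$. This function is $1$-Lipschitz. For $y\ne0$, let $\theta_y$ be the hitting time of $y$ by a Brownian motion with variance $v/a$ per unit time. Probabilities and expectations involving such limit variables are denoted by $\mathrm P$ and $\mathrm E$.

\begin{proposition}\label{prop-gap}
Assume \eqref{S}, and fix a regular $\om$, $q\ge1$ and $y\ne0$. Let $t\to\infty$ along a sequence, with $j:=\lceil y\sqrt t\rceil$ and with $L=L(t)$ such that $L/\sqrt t\to\infty$. Let $\tilde X$ be the process in the environment $\tilde\om$ obtained by replacing $\zeta_j$ with $L$. Let $h(s)$ be the length of the part of the $j^{th}$ gap that lies between $0$ and $\tilde X(s)$. Then
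\[
 E_Q[h(t)^q]=\mathrm E[w_L(t-t\theta_y)^q]+o\big((L\wedge t)^q\big).
\]
\end{proposition}

\proof By reflection we may assume $y>0$. We drive $X$ and $\tilde X$ by the same walk $S$, and mark with a tilde the objects related to $\tilde X$. By regularity $\zeta_j=o(\sqrt t)$. So eventually $L\ge\zeta_j$, and $\tilde\nu(t)\le\nu(t)$.

The two processes agree up to the time $T:=\inf\{s:\tilde X(s)>\om_{j-1}\}$ of first entrance in the gap. By Theorem \ref{thm-ip}, $T/t\to\theta_y$ in distribution. Let $\phi(s)$ be the time spent by $\tilde X$ in the gap during $[0,s]$. Then $I(s):=(s-T)_+-\phi(s)$ is the time spent outside it during $[T,s]$. We set $h=\phi=I=0$ at negative times. The particle never turns inside the gap, so
\begin{equation}\label{saw}
 h(s)=w_L(\phi(s)).
\end{equation}

\emph{Step 1: trapping.} We claim that, for each fixed positive integer $B$,
\begin{equation}\label{trap}
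 I(t)-I(t-BL)=o(L)\qquad\text{in probability.}
\end{equation}
Let $N:=\lfloor K\sqrt t\rfloor$ with $K>2y$, and let $U$ be $[\tilde\om_{-N},\tilde\om_N]$ minus the $j^{\rm th}$ gap. Then $|U|\le CK\sqrt t$. If $K$ is large, then $\max_{k\le\nu(t)}|S_k|\le N$ with probability close to one. In that case the left-hand side of \eqref{trap} is at most the time spent by $\tilde X$ in $U$ during $[T\vee(t-BL),t]$.

Let $\eta:=\min\{n:S_n\ge j\}$ and $z:=S_\eta-j$. The laws of $z$ are tight. Indeed, under \eqref{S} the strict ascending ladder height $\chi$ has finite mean \cite[Sec.~XVIII.5]{F}, and decomposing at the last ladder point below $j$ gives $Q(z=i)\le Q(\chi>i)$. For each possible value of $z$, fix $k=k(z)>z$ with $p_k>0$.

Consider a particle that starts from the target $j+z-k\le j-1$ and whose first jump is $k$. It reaches $\tilde\om_{j-1}$ at some time $s_0$, and its first flight lasts at least until $s_0+L$. Given $S_0,\dots,S_\eta$, the process $\tilde X(T+\cdot)$ is distributed as this particle from time $s_0$ on. In Lemma \ref{lem-inv}, keep only this starting point, this first jump, and $s\in[s_0,s_0+L]$. We get, for all $u\ge0$,
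\[
 E_Q\Big[\int_u^{u+L}\one_{\{\tilde X(T+s)\in U\}}\,ds\ \Big|\ S_0,\dots,S_\eta\Big]\le\frac{M|U|}{p_{k(z)}}.
\]
The time $T$ is determined by $S_0,\dots,S_\eta$, and $[T\vee(t-BL),t]$ is covered by $B$ such windows. As $1/p_{k(z)}$ is tight and $|U|=o(L)$, \eqref{trap} follows.

\smallskip
Passing to subsequences, we may assume that either $L\ge\eps t$ for a fixed $\eps>0$, or $L/t\to0$.

\emph{Step 2: the case $L\ge\eps t$.} If $L\ge t$, then $I(t)=0$. Otherwise \eqref{trap}, with $B\ge1/\eps$, gives $I(t)=o(t)$ in probability. By \eqref{saw}, $h(t)=w_L(t-T)+o(t)$ in probability. The functions $u\mapsto(w_L(t-tu)/(L\wedge t))^q$, $u\ge0$, are bounded by $1$ and uniformly Lipschitz. Since $T/t\to\theta_y$ in distribution, the assertion follows.

\emph{Step 3: the case $L/t\to0$.} Let $f:=\dist(\cdot,2\Z)^q$, a continuous periodic function with mean $1/(q+1)$. Approximating $f$ by trigonometric polynomials and using the Riemann-Lebesgue lemma, we have for every integrable $g$
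\begin{equation}\label{RL}
 \lim_{b\to\infty}\ \sup_{c\in\R}\Big|\int f(c-bu)\,g(u)\,du-\frac1{q+1}\int g(u)\,du\Big|=0.
\end{equation}
As $\theta_y$ has a density, $L^{-q}\,\mathrm E[w_L(t-t\theta_y)^q]\to\mathrm P(\theta_y<1)/(q+1)$. Set
\[
 F(u):=E_Q[(h(t-Lu)/L)^q],\qquad u\ge0.
\]
This function is bounded by $1$ and $q$-Lipschitz. We must show that $F(0)$ has the same limit. To randomize the phase of the particle, we restart it after many returns to the origin.

Fix $A>0$. Let $m:=\lceil A\sqrt L\rceil$, and let $\eta_m$ be the $m^{\rm th}$ positive time at which $S$ is at $0$. By \eqref{llt}, applied to $S/d$, there is $c>0$ with $\sum_nQ(S_n=0)x^n\sim c^{-1}(1-x)^{-1/2}$ as $x\uparrow1$. The renewal equation gives $1-E_Q[x^{\eta_1}]\sim c\sqrt{1-x}$, so $\eta_m/m^2$ converges to a positive $\frac12$-stable law. By \eqref{clock}, $\tau(\eta_m)/L\to A^2\Theta$ in distribution, where $\Theta>0$ has a density and does not depend on $A$.

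Since $L=o(t)$, with probability tending to one $\tau(\eta_m)<T\wedge t$, and then $\tilde\tau(\eta_m)=\tau(\eta_m)$. The strong Markov property at $\eta_m$ gives
\begin{equation}\label{smooth}
 F(0)=E_Q\big[F(\tilde\tau(\eta_m)/L)\big]+o(1)=\mathrm E[F(A^2\Theta)]+o(1).
\end{equation}

Given $\delta>0$, choose an integer $B$ with $\mathrm P(A^2\Theta>B)\le\delta$. If $T>t$, then $h(t-Lu)=0$ for all $u\ge0$. The event $\{t-BL\le T\le t\}$ has vanishing probability. On $\{T<t-BL\}$, \eqref{trap} and \eqref{saw} give
\[
 \sup_{0\le u\le B}\Big|\Big(\frac{h(t-Lu)}L\Big)^q-f\Big(\frac{\phi(t)}L-u\Big)\Big|\longrightarrow0\qquad\text{in probability.}
\]
Integrating over the law of $A^2\Theta$ and using \eqref{smooth}, we obtain
\[
 \limsup_{t\to\infty}\Big|F(0)-\frac{\mathrm P(\theta_y<1)}{q+1}\Big|\le\delta+\sup_{c\in\R}\Big|\mathrm E[f(c-A^2\Theta)]-\frac1{q+1}\Big|.
\]
Let $\delta\to0$ and then $A\to\infty$. The right-hand side vanishes by \eqref{RL}. \qed

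\subsection{The annealed moments}

\proofof{Theorem \ref{thm-a}} We keep the notation of Section \ref{subs-jumps}. By Proposition \ref{prop-jump}, it remains to show that
\begin{equation}\label{goal}
 \EE[|X(t)|^q;J^c]=m_qt^{q/2}+G_q(t)+o(H).
\end{equation}
Fix $K\ge1$. We write $\approx$ for equality up to an error $O(H/K)+o(H)$. Here the first term is uniform in $K$, and the second refers to $t\to\infty$ with $K$ fixed. By Lemma \ref{lem-nu} and $|X(t)|\le t$, the event $\{\nu>n_0\}$ contributes $o(1)$ and will be ignored.

\emph{Step 1: localization.} The event $\Omega_K:=\{V\le K\sqrt t,\ \sigma>n_0\}\subset J^c$ depends only on $S$. By \eqref{V}, $Q(\Omega_K^c)\le C/K^2+o(1)$. On $J^c\cap\{\nu\le n_0\}$ we have $R\le V$, so that $|X(t)|\le\mu V+\Delta(V)\wedge t$. Lemma \ref{lem-delta} and the Cauchy-Schwarz inequality give
\[
 \EE[|X(t)|^q;J^c\setminus\Omega_K]\le C\,E_Q\big[V^q+1+V\,E_P[(\zeta\wedge t)^q];\,\Omega_K^c\big]+o(1)\approx0.
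\]

\emph{Step 2: reduction to one long gap.} Let $N:=\lfloor K\sqrt t\rfloor$. On $\Omega_K\cap\{\nu\le n_0\}$ we have $X(t)\in[\om_{-N},\om_N]$. Among the gaps with $-N<j\le N$, call \emph{long} those with $\zeta_j>\sqrt t$. Let $\mathcal L$ be their number, and let $\Sigma$ be the total length of the others. Then
\[
 \EE[\mathcal L]=2NP(\zeta>\sqrt t)\to0,\qquad \EE[\Sigma^r]\le C_{K,r}\,t^{r/2}\quad(r\ge1),
\]
the second bound coming from \eqref{ros}. Let $h_j\le\zeta_j\wedge t$ be the length of the part of the $j^{\rm th}$ gap between $0$ and $X(t)$, and let $h_*:=\sum_{j\text{ long}}h_j$. On $\Omega_K\cap\{\nu\le n_0\}$,
\[
 0\le|X(t)|-h_*\le\Sigma.
\]

Consider first the event $\Omega_K\cap\{\mathcal L=0\}$. Its complement has probability at most $C/K^2+o(1)$, and on it $|X(t)|\le\Sigma$, which provides uniform integrability. The CLT and the Cauchy-Schwarz inequality give
\begin{equation}\label{nolong}
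 \EE[|X(t)|^q;\,\Omega_K,\ \mathcal L=0]\approx m_qt^{q/2}.
\end{equation}

Next, $\EE[\Sigma^q;\mathcal L\ge1]=o(t^{q/2})$. The quantities $h_*^q$ and $\sum_{j\text{ long}}h_j^q$ coincide when $\mathcal L\le1$, and both are bounded by $\mathcal L^{q-1}\sum_{j\text{ long}}(\zeta_j\wedge t)^q$. By independence, the expectation of this bound on $\{\mathcal L\ge2\}$ is at most
\[
 2KH_2\;\EE\big[(1+\mathcal L)^{q-1};\,\mathcal L\ge1\big]=o(H),
\]
since $\mathcal L$ is binomial with vanishing mean. As $\EE\sum_{j\text{ long}}h_j^q\le2KH_2$, Minkowski's inequality yields
\[
 \EE[|X(t)|^q;\,\Omega_K,\ \mathcal L\ge1]=\sum_{-N<j\le N}\EE[h_j^q;\,\zeta_j>\sqrt t,\ \Omega_K]+o(H).
\]
Removing $\Omega_K$ from the right-hand side costs at most $2KH_2\,Q(\Omega_K^c)\approx0$. Therefore
\begin{equation}\label{onelong}
 \EE[|X(t)|^q;\,\Omega_K,\ \mathcal L\ge1]\approx\sqrt t\int_{-N/\sqrt t}^{N/\sqrt t}\EE\big[h_{\lceil y\sqrt t\rceil}^q;\ \zeta_{\lceil y\sqrt t\rceil}>\sqrt t\big]\,dy.
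\end{equation}

\emph{Step 3: evaluation.} Choose $A_t\to\infty$ so slowly that $A_t^q\sqrt t\,P(\zeta>\sqrt t)\to0$. Then gaps of length in $(\sqrt t,A_t\sqrt t\,]$ contribute $o(t^{q/2})$ to \eqref{onelong} and to \eqref{onelong2} below.

Conditioning on $\zeta_j=L$ amounts to sampling $\om$ from $P$ and replacing $\zeta_j$ with $L$. Apply Proposition \ref{prop-gap} to $P$-a.e.\ $\om$ and integrate, using $h_j\le L\wedge t$. Since the sequence $L(t)$ is arbitrary, we find that, for each $y\ne0$ and $j=\lceil y\sqrt t\rceil$,
\[
 \sup_{L\ge A_t\sqrt t}\ \frac{\big|\EE[h_j^q\mid\zeta_j=L]-\mathrm E[w_L(t-t\theta_y)^q]\big|}{(L\wedge t)^q}\longrightarrow0.
\]
These ratios are bounded by $1$. By dominated convergence in $y$, the right-hand side of \eqref{onelong} equals
\begin{equation}\label{onelong2}
 \sqrt t\int_{-K}^KE_P\big[\mathrm E[w_\zeta(t-t\theta_y)^q];\ \zeta>\sqrt t\big]\,dy+o(H).
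\end{equation}
Extending the integral to $\R$ costs at most $H_2\int_{|y|>K}\mathrm P(\theta_y\le1)\,dy\approx0$. By the reflection principle,
\[
 \int_\R\mathrm P(\theta_y\le u)\,dy=2\sqrt{\frac{2vu}{\pi a}}.
\]
Differentiating in $u$ and rescaling time, we see that
\[
 \eqref{onelong2}\approx\sqrt{\frac{2v}{\pi a}}\int_0^tE_P\big[w_\zeta(t-u)^q;\,\zeta>\sqrt t\big]\frac{du}{\sqrt u}=G_q(t)+o(H),
\]
the last step by \eqref{cut}. Together with Step 1 and \eqref{nolong}, this proves \eqref{goal} up to $O(H/K)$. Finally, let $K\to\infty$. \qed

\proofof{Corollary \ref{cor}} For a variable $U\ge0$, with law $\mathrm P$, and $0<s<q$,
\[
 t^q\,\mathrm P(U>t)\le\mathrm E[(U\wedge t)^q]=\int_0^tqx^{q-1}\mathrm P(U>x)\,dx.
\]
So $\mathrm E[(U\wedge t)^q]=o(t^{q-s})$ if and only if $\mathrm P(U>x)=o(x^{-s})$. Apply this to \eqref{sizes}, with $s=1+q/2$ for $|\xi|$ and $s=(q+1)/2$ for $\zeta$. For the last assertion, the CLT and the convergence of the $q^{\rm th}$ absolute moment imply that $(|X(t)|/\sqrt t)^q$ is uniformly integrable. \qed

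\appendix
\section{Appendix: Technical lemmas}\label{app}

\subsection{Crossings of the underlying random walk}\label{app-cross}

\proofof{Lemma \ref{lem-cross}} Write $\rho:=\rho_N$, which has finite mean. Let $\xi'_k$ be the point of $[-2N-1,2N+1]$ nearest to $\xi_k$, and let $S'$ be the walk with these increments. It agrees with $S$ before time $\rho$, leaves $[-N,N]$ at time $\rho$, and $|S'_\rho|\le3N+1$. Up to time $\rho$, the numbers of crossings of a given level by $S$ and by $S'$ differ by at most one.

For $y\in\Z+\frac12$, let $o_k(y):=|S'_k-y|$ if $y$ lies between $S'_{k-1}$ and $S'_k$, and $o_k(y):=0$ otherwise. Put $g(x):=(x-y)_+$ if $E_Q[\xi'_1]\ge0$, and $g(x):=(y-x)_+$ otherwise. Then
\[
 g(S'_k)-g(S'_{k-1})=g'(S'_{k-1})\,\xi'_k+o_k(y),
\]
and the first term on the right has nonnegative conditional mean. Summing up to $\rho$ gives
\begin{equation}\label{tanaka}
 E_Q\sum_{k\le\rho}o_k(y)\le3N+1.
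\end{equation}
Each crossing of $y$ has $o_k(y)\ge\frac12$, so $\gamma_N\le6N+3$.

Now suppose that \eqref{S} fails. We first show that $E_Q[\rho]=o(N^2)$. We have $\sum_yo_k(y)=(\xi'_k)^2/2$, and only $6N+2$ levels $y$ can be crossed. So \eqref{tanaka} and Wald's identity give
\[
 E_Q[\rho]\,E_Q[(\xi'_1)^2]\le4(3N+1)^2.
\]
This settles the case $E_Q[\xi^2]=\infty$. Otherwise $E_Q[\xi]\ne0$, and Wald's identity for $S'_\rho$ gives $E_Q[\rho]=O(N)$.

Let $G(x):=\sum_{k\ge0}Q(S_k=x,\,\rho>k)$. By \eqref{conc} and the Markov property at time $k-m$, for every $m\ge1$,
\[
 G(x)\le\sum_{k<m}\frac C{\sqrt{k+1}}+\sum_{k\ge m}\frac{C\,Q(\rho>k-m)}{\sqrt m}\le C\sqrt m+\frac{C\,E_Q[\rho]}{\sqrt m}.
\]
Taking $m=\lceil E_Q[\rho]\rceil$ gives $\sup_xG(x)=o(N)$.

Fix an integer $b\ge1$. A jump of size at most $2b$ that crosses $y$ starts from one of $4b$ sites. A longer one has $o_k(y')\ge b$ for at least one $y'\in\{y-b,y,y+b\}$. By \eqref{tanaka},
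\[
 \gamma_N\le1+4b\sup_xG(x)+\frac{3(3N+1)}b.
\]
Divide by $N$, then let $N\to\infty$ and $b\to\infty$. \qed

\subsection{Two estimates for i.i.d.\ gaps}

We work under the hypotheses of Theorem \ref{thm-a}.

\begin{lemma}\label{lem-slow}
There is $c>0$ such that $\PP(\tau(n)\le cn)=O(n^{-s})$ for every $s>0$.
\end{lemma}

\proof Let $n_j:=\#\{i\le n:S_{i-1}=j-1,\ \xi_i\ge1\}$. Then $\tau(n)\ge\sum_jn_j(\zeta_j\wedge1)$. The variable $\sum_jn_j$ is binomial with success probability $p_+:=Q(\xi\ge1)>0$. So it exceeds $p_+n/2$ outside an event of exponentially small probability. For a positive integer $r$, \eqref{conc} gives
\[
 E_Q\sum_jn_j^r\le r!\sum_{0\le i_1\le\dots\le i_r<n}Q(S_{i_1}=\dots=S_{i_r})\le C_r\,n^{(r+1)/2}.
\]
Thus $Q(\max_jn_j>n^{3/4})\le C_rn^{1/2-r/4}$.

Fix $S$ outside these two exceptional events. Then $\sum_jn_j^2\le n^{7/4}$, and $\sum_jn_j(\zeta_j\wedge1)$ has $P$-mean at least $2cn$, where $c:=p_+E_P[\zeta\wedge1]/4$. By Hoeffding's inequality, it is at most $cn$ with probability no larger than $\exp(-2c^2n^{1/4})$. \qed

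\begin{lemma}\label{lem-delta}
Let $q\ge1$. For every $\eps>0$ there is $C_\eps$ such that, for all $r\ge0$ and $t\ge1$,
\[
 E_P[(\Delta(r)\wedge t)^q]\le\eps r^q+C_\eps+C\,r\,E_P[(\zeta\wedge t)^q],
\]
where $C$ does not depend on $\eps$.
\end{lemma}

\proof We may take $r$ to be a positive integer. For $b>0$, let $\Delta_b(r)$ be the quantity $\Delta(r)$ for the gaps $\zeta_j\wedge b$, centered at their own mean. Then
\[
 \Delta(r)\wedge t\le\Delta_b(r)+r\,E_P[(\zeta-b)_+]+\sum_{-r<j\le r}(\zeta_j-b)_+\wedge t.
\]
By \eqref{burk0} and Jensen's inequality, $E_P[\Delta_b(r)^q]\le Cb^qr^{q/2}$. Applying \eqref{ros} to the last sum gives
\[
 E_P[(\Delta(r)\wedge t)^q]\le Cb^qr^{q/2}+C\big(r\,E_P[(\zeta-b)_+]\big)^q+C\,r\,E_P[(\zeta\wedge t)^q].
\]
Choose $b$ so that the middle term is at most $\eps r^q/2$. The first term is then at most $\eps r^q/2+C_\eps$. \qed

\begin{thebibliography}{SBBLM}
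\small

\bibitem[BFK]{BFK} \textsc{E.~Barkai, V.~Fleurov, J.~Klafter}, \emph{One-dimensional stochastic L\'evy-Lorentz gas}, Phys. Rev. E \textbf{61} (2000), 1164--1169.

\bibitem[BBW]{BBW} \textsc{P.~Barthelemy, J.~Bertolotti, D.~S.~Wiersma}, \emph{A L\'evy flight for light}, Nature \textbf{453} (2008), 495--498.

\bibitem[BCLL]{BCLL} \textsc{A.~Bianchi, G.~Cristadoro, M.~Lenci, M.~Ligab\`o}, \emph{Random walks in a one-dimensional L\'evy random environment}, J. Stat. Phys. \textbf{163} (2016), 22--40; arXiv:1411.0586.

\bibitem[BLP]{BLP} \textsc{A.~Bianchi, M.~Lenci, F.~P\`ene}, \emph{Continuous-time random walk between L\'evy-spaced targets in the real line}, Stochastic Process. Appl. \textbf{130} (2020), 708--732.

\bibitem[BCV]{BCV} \textsc{R.~Burioni, L.~Caniparoli, A.~Vezzani}, \emph{L\'evy walks and scaling in quenched disordered media}, Phys. Rev. E \textbf{81} (2010), 060101(R).

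\bibitem[B]{B} \textsc{D.~L.~Burkholder}, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem[C]{C} \textsc{J.~Chen}, \emph{Scaling limit of the step-reinforced and stochastic L\'evy--Lorentz model on weakly entangled integer lattice}, arXiv:2602.04282 (2026).

\bibitem[DLN]{DLN} \textsc{D.~Dolgopyat, M.~Lenci, P.~N\'andori}, \emph{Global observables for random walks: law of large numbers}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{57} (2021); arXiv:1902.11071.

\bibitem[F]{F} \textsc{W.~Feller}, \emph{An introduction to probability theory and its applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem[L]{L} \textsc{M.~Lenci}, \emph{Discrete- and continuous-time random walks in 1D L\'evy random medium}, arXiv:2112.08822.

\bibitem[MS]{MS} \textsc{M.~Magdziarz, W.~Szczotka}, \emph{Diffusion limit of L\'evy-Lorentz gas is Brownian motion}, Commun. Nonlinear Sci. Numer. Simul. \textbf{60} (2018), 100--106.

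\bibitem[P]{P} \textsc{V.~V.~Petrov}, \emph{Sums of independent random variables}, Springer, 1975.

\bibitem[R]{R} \textsc{H.~P.~Rosenthal}, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\bibitem[SBBLM]{SBBLM} \textsc{S.~Stivanello, G.~Bet, A.~Bianchi, M.~Lenci, E.~Magnanini}, \emph{Limit theorems for L\'evy flights on a 1D L\'evy random medium}, Electron. J. Probab. \textbf{26} (2021); arXiv:2007.03384.

\bibitem[VBB]{VBB} \textsc{A.~Vezzani, E.~Barkai, R.~Burioni}, \emph{Single-big-jump principle in physical modeling}, Phys. Rev. E \textbf{100} (2019), 012108.

\bibitem[ZDK]{ZDK} \textsc{V.~Zaburdaev, S.~Denisov, J.~Klafter}, \emph{L\'evy walks}, Rev. Mod. Phys. \textbf{87} (2015), 483--530.

\bibitem[Z]{Z} \textsc{M.~Zamparo}, \emph{Large fluctuations and transport properties of the L\'evy-Lorentz gas}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{59} (2023); arXiv:2010.09083.

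\end{thebibliography}

\end{document}
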